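\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[The lifting problem and root discriminants]{The lifting problem for universal quadratic forms and root discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are totally real number fields $F$ with infinitely many totally real extensions admitting a universal quadratic form with coefficients in $\OO_F$. This answers a question of Kala and Yatsyna. The examples come from class field towers. In the other direction we prove that, for every $F$, the extensions with this property have bounded root discriminant, whatever their degree and whatever the rank of the form. We also determine the extensions $K/F$ for which every form over $K$ is represented by a form over $F$: they are exactly the unramified ones.
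\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a totally real number field of degree $n$, with ring of integers $\OO_K$, discriminant $d_K$ and root discriminant $\rd(K):=d_K^{1/n}$. By a \emph{$K$-form} we mean a totally positive definite quadratic form $\sum_{i\le j}a_{ij}X_iX_j$ with $a_{ij}\in\OO_K$; when $K=\Q$ we speak of a $\Z$-form. A form is \emph{universal over $K$} if every totally positive element of $\OO_K$ is its value at some vector with entries in $\OO_K$. Such forms exist for every $K$, by the work of Hsia, Kitaoka and Kneser \cite{HKK}.

The \emph{lifting problem} asks when a universal form over $K$ can have its coefficients in a given subfield $F$. It goes back to Siegel \cite{Si}, who proved that a sum of squares can be universal only over $\Q$ and $\Q(\sqrt5)$. For $F=\Q$ and $n\le5$ it was solved by Kala and Yatsyna \cite{KY1,KY3} and by Kim and Lee \cite{KL}: the only further field is $\Q(\zeta_7+\zeta_7^{-1})$. For a general base field, Kala and Yatsyna \cite{KY2} proved that a fixed $F$-form is universal over finitely many extensions of each degree. Kala, Kim and Lee \cite{KKL} obtained the same conclusion with the form allowed to vary.

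These general results require the degree to be fixed. In the introduction of \cite{KY1}, Kala and Yatsyna ask whether some totally real field $F$ has infinitely many totally real extensions admitting a universal $F$-form. We show that the answer is positive. Throughout, all fields are totally real unless stated otherwise, so that ``unramified'' is a condition on finite primes.

\begin{thm}\label{infinite}
If $K/F$ is unramified, then there is an $F$-form which is universal over $K$. In particular, a real quadratic field $F$ whose discriminant has at least eight prime divisors has infinitely many extensions admitting a universal $F$-form.
\end{thm}

The construction is short, and it produces fields which all have the root discriminant of $F$. Most of the paper is devoted to showing that every infinite family must be of a similar kind.

\begin{thm}\label{bounded}
For every $F$ there is a constant $C(F)$ such that $\rd(K)\le C(F)$ for every extension $K$ of $F$ admitting a universal $F$-form.
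\end{thm}

By Hermite's theorem this contains the finiteness theorem of \cite{KKL}. By Theorem \ref{infinite}, its conclusion cannot be strengthened to finiteness for general $F$.

Kala and Yatsyna \cite{KY1} also propose the lifting problem for representations of forms. We say that $Q$ \emph{represents} $q$ over $K$ if $q(X)=Q(UX)$ for a matrix $U$ with entries in $\OO_K$. When forms of all ranks are to be represented, there is an exact answer.

\begin{thm}\label{exact}
Every $K$-form is represented over $K$ by some $F$-form if and only if $K/F$ is unramified.
\end{thm}

\noindent
Section 2 studies the passage from $K$-forms to $F$-forms and the obstruction which ramified primes put to it.\\
Section 3 collects the estimates from the geometry of numbers that we need; none of their constants depends on the dimension.\\
In Section 4 these tools are used to bound the root discriminant.\\
Section 5 deduces the three theorems.

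\section{Transfer and ramification}
We use the transfer of a quadratic form along the trace map, which is classical for forms over fields (see \cite[Chapter 2]{Sch}). Let $\dd$ be the different of $K/F$.

\begin{thm}\label{transfer}
Let $q$ be a $K$-form in $k$ variables whose coefficients lie in $\dd$. Then $q$ is represented over $K$ by an $F$-form in $k[K:F]+1$ variables.
\end{thm}

\begin{proof}
Put $L:=(\dd^{-1})^k$, regarded as an $\OO_F$-module, and $Q:=\Tr_{K/F}\circ\, q$. This is a totally positive definite quadratic form on $L$. It takes values in $\OO_F$, because $q(L)\subset\dd^{-1}$.

The module $\dd^{-1}$ is projective over $\OO_F$, and the trace identifies its dual with $\OO_K$. Hence there are finitely many $\eta_i\in\dd^{-1}$ and $\omega_i\in\OO_K$ such that
\[
y=\sum_i\Tr_{K/F}(y\omega_i)\,\eta_i\qquad\text{for all }y\in K.
\]
Regard $K$ as a subfield of $\R$, and let $\sigma$ run over its $F$-embeddings in $\R$. Applying $\sigma$ to this identity and using the linear independence of the embeddings, we get
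\begin{equation}\label{idempotent}
\sum_i\sigma(\eta_i)\,\omega_i=\begin{cases}1&\text{if }\sigma=\mathrm{id},\\0&\text{otherwise.}\end{cases}
\end{equation}
The extension of $Q$ to $L\otimes_{\OO_F}\OO_K$ is given by
\[
Q\Bigl(\sum_j y_j\otimes c_j\Bigr)=\sum_\sigma q^\sigma\Bigl(\sum_j\sigma(y_j)c_j\Bigr),
\]
where $q^\sigma$ is obtained by applying $\sigma$ to the coefficients. For $x\in\OO_K^k$, let $Ux\in L\otimes\OO_K$ have $l$-th component $\sum_i\eta_i\otimes\omega_ix_l$. The map $U$ is $\OO_K$-linear, and \eqref{idempotent} gives $Q(Ux)=q(x)$.

Finally, choose a nonzero ideal $\mathfrak a\subset\OO_F$ such that $L\oplus\mathfrak a$ is free. In a basis of this module, $(y,a)\mapsto Q(y)+a^2$ is the required $F$-form.
\end{proof}

For the converse we use the way inertia groups act on orthogonal decompositions, an argument going back to Kitaoka's work on scalar extensions \cite{Ki}. The form to be represented is built from a code, by Construction A of Leech and Sloane (see \cite{CS}).

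\begin{thm}\label{obstruction}
There is a $K$-form $q$ with the following property: if $F\subset K$ and an $F$-form represents $q$ over $K$, then $K/F$ is unramified.
\end{thm}

\begin{proof}
Let $K'$ be the Galois closure of $K$ over $\Q$, let $\OO'$ be its ring of integers, and put $t:=\Tr_{K'/\Q}/[K':\Q]$. Choose a prime $p\equiv1\pmod 4$ which splits completely in $K'$ and in the narrow Hilbert class field of $K$. Then there is a totally positive $\pi\in\OO_K$ of norm $p$. The group $\Gal(K'/\Q)$ acts freely on the primes above $p$, and those dividing $\pi$ form one orbit of $\Gal(K'/K)$. Therefore
\begin{equation}\label{stabilizer}
\tau(\pi\OO')=\pi\OO'\quad\Longrightarrow\quad\tau\in\Gal(K'/K).
\end{equation}

\emph{The form.} Fix an integer $d>p^{1/n}t(\pi)$. There is a self-dual code $\mathcal C\subset\F_p^k$, for some $k$, with minimum distance at least $d$. Indeed, for large even $l$ a random subspace $W\subset\F_p^l$ of dimension $l/2$ and its dual both have distance at least $d$. With $i^2=-1$ in $\F_p$, one takes
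\[
\mathcal C:=\{(u+v,\,i(u-v)):u\in W,\ v\in W^\perp\}.
\]
The free module $N_1:=\{x\in\OO_K^k:x\bmod\pi\in\mathcal C\}$ is unimodular for the bilinear form $x\cdot y/\pi$. Let $q_8$ be the $\Z$-form on the lattice $E_8$ which takes the value $1$ on the roots. Its polar form $q_8(x+y)-q_8(x)-q_8(y)$ is unimodular. On
\[
N:=N_1\otimes_\Z E_8\subset(\OO_K\otimes E_8)^k
\qquad\text{put}\qquad
q(x_1,\dots,x_k):=\pi^{-1}\sum_jq_8(x_j).
\]
This is the tensor product of a unimodular bilinear form with $q_8$. So it is a $K$-form, and its polar form is unimodular.

Let $N':=N\otimes\OO'$ and $N'':=\pi(\OO'\otimes E_8)^k\subset N'$. A vector $x\in N'\setminus N''$ has at least $d$ nonzero components $x_j$. Each of them satisfies $t(q_8(x_j)/\pi)\ge p^{-1/n}$, by the inequality of arithmetic and geometric means. Hence $t(q(x))>t(\pi)$. On the other hand, $N''$ is generated by vectors with $q(x)=\pi$. Thus
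\begin{equation}\label{short}
N''\text{ is the $\OO'$-span of }\{x\in N':t(q(x))\le t(\pi)\}.
\end{equation}
Moreover $N'/N''\cong(\OO'/\pi\OO')^{4k}$ has annihilator $\pi\OO'$.

\emph{The action of inertia.} Suppose that an $F$-form $Q$ in $r$ variables represents $q$. Then $N'$ embeds isometrically in $L':=(\OO')^r$. Being unimodular, it is an orthogonal summand. By the theorem of Eichler and Kneser \cite[105:1]{OM}, the definite lattice $L'$ is in a unique way an orthogonal sum of indecomposable sublattices $L_a$. So $N'$ is the sum of some of them.

Let $\tau\in\Gal(K'/F)$ belong to the inertia group of a prime $\mathfrak P$, and let it act on the coordinates of $L'$. Since $Q(\tau x)=\tau Q(x)$, it permutes the $L_a$. Since $\tau x\equiv x\pmod{\mathfrak PL'}$, a relation $\tau L_a=L_b$ with $a\ne b$ would give $L_a=\mathfrak PL_a$, which is impossible. Hence $\tau N'=N'$. By \eqref{short} we also have $\tau N''=N''$, so $\tau$ preserves $\pi\OO'$, and \eqref{stabilizer} shows that $\tau$ fixes $K$. As this holds for every inertia group, $K/F$ is unramified.
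\end{proof}

\section{Estimates for lattices}
A Euclidean lattice is \emph{stable} if it has covolume $1$ and each nonzero sublattice has covolume at least $1$ in its span. We write $\mu(\Lambda)$ for the covering radius of $\Lambda$ in its span. We rely on two known results.

\begin{thm}[Shapira--Weiss \cite{SW}, Solan {\cite[Theorem 1.2]{So}}]\label{twist}
Every lattice of covolume $1$ in $\R^n$ is mapped to a stable lattice by some positive diagonal matrix of determinant $1$.
\end{thm}

\begin{thm}[Regev--Stephens-Davidowitz, Klartag--Lehec]\label{covering}
There is an absolute constant $C_0\ge1$ such that $\mu(\Lambda)\le C_0\sqrt k$ for every stable lattice $\Lambda$ of rank $k$.
\end{thm}

\begin{proof}
By \cite[Theorem 6.7]{RS}, the ratio $\mu(\Lambda)/\sqrt k$ is at most an absolute multiple of the largest isotropic constant of a symmetric convex body of dimension at most $k$. The isotropic constants are uniformly bounded by \cite{KLe}.
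\end{proof}

Every lattice $\Lambda$ of rank $k$ has a canonical filtration $0=\Lambda_0\subset\dots\subset\Lambda_l=\Lambda$, whose successive quotients, with the quotient metrics, are dilates of stable lattices by strictly increasing factors (see \cite{Gr,RS}). We call these factors the \emph{slopes} of $\Lambda$. We count each one as many times as the rank of its quotient, and list them in decreasing order $s_1\ge\dots\ge s_k$.

The product of the slopes is the covolume. A sublattice of rank $d$ has covolume at least $s_k^d$, and a torsion-free quotient of rank $d$ has covolume at most $s_1^d$. The following consequences are standard; compare \cite{RS}. Put $C_1:=\exp(\pi(1+C_0^2))$.

\begin{lem}\label{slopes}
Let $\Lambda$ be a lattice of rank $k\le n$.
\begin{itemize}
\item[(a)] We have $\mu(\Lambda)^2\le C_0^2\sum_js_j^2$.
\item[(b)] If $s_k\ge H$, then $\Lambda$ has at most $C_1^n$ vectors of length at most $H\sqrt n$.
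\item[(c)] If there is a nonzero homomorphism $\Lambda\to\Lambda'$ of operator norm at most $H$, then the least slope of $\Lambda'$ is at most $Hs_1$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from $\mu(\Lambda)^2\le\sum_i\mu(\Lambda_i/\Lambda_{i-1})^2$ and Theorem \ref{covering}.

For (b) we may take $H=1$. Put $\theta(\Lambda):=\sum_{x\in\Lambda}e^{-\pi|x|^2}$. Let $\Delta$ be stable of rank $d$. Its Voronoi cell $V$ is symmetric and has volume $1$, so
\[
1=\sum_{x\in\Delta}\int_Ve^{-\pi|x+u|^2}\,du\ge\theta(\Delta)\,e^{-\pi C_0^2d}.
\]
By Poisson summation, the Gaussian sum over a translate of a lattice is at most the sum over the lattice. Hence $\theta(\Lambda)\le\prod_i\theta(\Lambda_i/\Lambda_{i-1})\le e^{\pi C_0^2k}$. Each vector to be counted contributes at least $e^{-\pi n}$ to $\theta(\Lambda)$.

For (c), the image is both a quotient of $\Lambda$ and a sublattice of $\Lambda'$, and it suffices to compare its two covolumes.
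\end{proof}

From now on we embed $K$ in $\R^n$, and $x_1,\dots,x_n$ denote the conjugates of $x\in K$. The next lemma attaches a lattice to each value of a $\Z$-form, as in \cite[Section 3]{KY1}. The point is that its covering radius can be bounded independently of the form.

\begin{lem}\label{values}
Let $\beta\ne0$ be a value of a $\Z$-form at a vector with entries in $\OO_K$, and let $M\subset\OO_K$ be the additive group generated by these entries.
\begin{itemize}
\item[(a)] For any $w_1,\dots,w_n>0$, the covering radius of $M$ for the metric $|x|_w^2:=\sum_iw_ix_i^2$ satisfies $\mu^2\le2C_0^2\sum_iw_i\beta_i$.
\item[(b)] There is $x\in M$ such that $\sum_ix_i^2/\beta_i\le A^2n$, and such that
\[
\sqrt{\beta_i}\le|x_i|\le2A\sqrt{\beta_i}
\]
for at least $n/2$ indices $i$. Here $A\ge1$ is an absolute constant.
\end{itemize}
\end{lem}

\begin{proof}
Let $u=(u^{(1)},\dots,u^{(k)})$ be a basis of $M$. Expressing the entries in this basis, we get $\beta=uGu^T$, where $G$ is positive definite and $2G$ is an integer matrix.

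(a) Let $B$ be the Gram matrix of $u$ for $|\cdot|_w$, and let $e_1\ge\dots\ge e_k>0$ be the eigenvalues of $GB$. Their sum is $\sum_iw_i\beta_i$. A torsion-free quotient of $M$ of rank $d$ is given by a $d\times k$ integer matrix $Y$ of rank $d$, and its Gram matrix is $(YB^{-1}Y^T)^{-1}$. We have
\[
2^{-d}\le\det(YGY^T)\le e_1\cdots e_d\,\det(YB^{-1}Y^T),
\]
so the square of its covolume is at most $\prod_{j\le d}2e_j$.

Apply this to the quotients of $M$ by the terms of its canonical filtration. We obtain
\[
\sum_{j\le d}\log s_j^2\le\sum_{j\le d}\log(2e_j)
\]
for $d=0$, for $d=k$, and whenever $s_d>s_{d+1}$. Between consecutive such values of $d$ the left side is affine and the right side is concave, so the inequality holds for all $d$. Weak majorization is preserved by the increasing convex function $\exp$. Hence $\sum s_j^2\le2\sum e_j$, and Lemma \ref{slopes}(a) applies.

(b) Take $w_i:=1/\beta_i$. Let $\xi:=\sum_jg_ju^{(j)}$, where $(g_j)$ is a centred Gaussian vector with covariance $G$. Each $\xi_i/\sqrt{\beta_i}$ is a standard normal variable, so it has absolute value less than $1/30$ with probability less than $1/30$. Since $1/4+8/30<1$, Markov's inequality gives an outcome for which $|\xi|_w\le2\sqrt n$, and for which $|\xi_i|\ge\sqrt{\beta_i}/30$ with at most $n/8$ exceptions.

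Put $\lambda:=30(1+4C_0)$. By (a), there is $x\in M$ with $|x-\lambda\xi|_w^2\le2C_0^2n$. Then $|x_i-\lambda\xi_i|\le4C_0\sqrt{\beta_i}$ with at most $n/8$ exceptions. So $|x_i|\ge\sqrt{\beta_i}$ with at most $n/4$ exceptions. Finally, $|x|_w\le A\sqrt n$ for $A:=2\lambda+2C_0$, and therefore $|x_i|\le2A\sqrt{\beta_i}$ with at most $n/4$ exceptions.
\end{proof}

The last estimate says that a hole in a lattice forces exponentially many short dual vectors, provided that the dual vectors have norm at least $1$. Cubes are taken parallel to the axes.

\begin{lem}\label{poisson}
Let $\Gamma\subset\R^n$ be a lattice of rank $n$ such that $|y_1\cdots y_n|\ge1$ for every nonzero $y$ in the dual lattice $\Gamma^*$.
\begin{itemize}
\item[(a)] $\Gamma$ meets every open cube of side $C_2$, where $C_2$ is an absolute constant.
\item[(b)] For every $\delta>0$ there are $R\ge1$ and $\varepsilon>0$, depending only on $\delta$, such that if $\Gamma$ misses an open cube of side $\delta$, then $\Gamma^*$ has at least $e^{\varepsilon n}$ points in $[-R,R]^n$.
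\end{itemize}
\end{lem}

\begin{proof}
Fix a smooth probability density $f$ with compact support in $(0,1)$. Suppose that $\Gamma$ misses $a+(0,\delta)^n$. Then $\prod_if((x_i-a_i)/\delta)$ vanishes on $\Gamma$. For $0<s\le1$, put $g(y):=|y|^s|\hat f(\delta y)|$. Poisson summation and the hypothesis on $\Gamma^*$ give
\[
1\le\sum_{y\in\Gamma^*\setminus\{0\}}\prod_i|\hat f(\delta y_i)|\le\sum_{y\in\Gamma^*}\prod_ig(y_i).
\]
For $R>0$, let $N_R$ be the number of points of $\Gamma^*$ in $[-R,R]^n$. Divide $\R$ into the intervals $I_j:=[(j-\frac12)R,(j+\frac12)R)$. By taking differences, we see that a product of $n$ such intervals contains at most $N_R$ points of $\Gamma^*$. Thus
\begin{equation}\label{cells}
1\le N_R\,\vartheta^n,\qquad\text{where }\vartheta:=\sum_{j\in\Z}\sup_{I_j}g .
\end{equation}

For (a), take $s=1$ and $R=1/2$, so that $N_R=1$. Since $\hat f$ decreases rapidly, $\vartheta$ tends to $0$ as $\delta\to\infty$. So \eqref{cells} bounds $\delta$.

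For (b), note that $g\le2^{-s}$ on $[-\frac12,\frac12]$. Outside this interval we have $|\hat f(\delta y)|\le c<1$ and $|y\hat f(\delta y)|\le c'$, with $c$ and $c'$ depending on $\delta$. There $g\le c^{1-s}(c')^s$. Hence we can choose $s$ so that $\sup g<1$. For $R$ large enough we then have $\vartheta<1$, and \eqref{cells} gives the claim with $\varepsilon:=-\log\vartheta$.
\end{proof}

\section{The bound for the root discriminant}\label{proof}
Let $K$ be an extension of $F$ admitting a universal $F$-form. In this section a quantity is called \emph{bounded} if it is bounded in terms of $F$ alone. The \emph{house} of $x\in K$ is $\max_i|x_i|$.

We first find a hole in a rescaled copy of $\OO_K$, and deduce that $K$ has exponentially many integers of bounded house. These generate a subfield of bounded index and bounded root discriminant, from which we then climb to $K$.

\begin{itemize}
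\item[\textbf{Step 0:}] \emph{Reduction to $\Z$-forms.} Put $m:=d_F$, which belongs to the different of $F/\Q$. If $Q$ is the universal $F$-form, Theorem \ref{transfer} applied to $F/\Q$ shows that $mQ$ is represented over $F$ by a $\Z$-form. Hence Lemma \ref{values} applies to $\beta=m\alpha$ for every totally positive $\alpha\in\OO_K$.

\medskip
\item[\textbf{Step 1:}] \emph{A hole.} By Theorem \ref{twist} there is $b\in\R_{>0}^n$ with $\prod_ib_i=\sqrt{d_K}$ such that $\Lambda:=b^{-1}\OO_K$ is stable; products are taken coordinatewise. Put $\Gamma:=b^{-2}\OO_K$. Then $\Gamma^*=b^2\dd_{K/\Q}^{-1}$, which has covolume $\sqrt{d_K}$ and satisfies the hypothesis of Lemma \ref{poisson}.

Fix an integer $J>4C_1^2$, and put $a_j:=(4A)^{-j}$ and $\delta:=a_J^2/m$. We claim that $\Gamma$ misses an open cube of side $\delta$.

Suppose not. Then for each pattern $(j_1,\dots,j_n)\in\{1,\dots,J\}^n$ there is $\alpha\in\OO_K$ with
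\[
a_{j_i}^2<m\alpha_i/b_i^2<2a_{j_i}^2\qquad(1\le i\le n).
\]
This $\alpha$ is totally positive. Let $x\in\OO_K$ be given by Lemma \ref{values}(b) for $\beta=m\alpha$. Then
\[
\sum_i(x_i/b_i)^2\le2a_1^2A^2n\le n,
\]
and $|x_i|/b_i\in(a_{j_i},a_{j_i-1})$ for at least $n/2$ indices $i$.

The intervals $(a_j,a_{j-1})$ are disjoint, so $x$ determines $j_i$ at each of these indices. There are at most $2^n$ choices for the set of such indices. Hence a given $x$ arises from at most $2^nJ^{n/2}$ patterns. It follows that $\Lambda$ has at least $(\sqrt J/2)^n>C_1^n$ vectors of length at most $\sqrt n$. This contradicts Lemma \ref{slopes}(b), and the claim is proved.

By Lemma \ref{poisson}(b), the set $Y:=\Gamma^*\cap[-R,R]^n$ has at least $e^{\varepsilon n}$ elements, where $R\ge1$ and $\varepsilon>0$ depend only on $F$.

\medskip
\item[\textbf{Step 2:}] \emph{Many integers of bounded house.} Fix integers $g\ge2R+2$ and $h\ge1$, depending only on $F$, with $e^{\varepsilon h}>2RC_1$. Consider the sums
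\[
y^{(0)}+gy^{(1)}+\dots+g^{h-1}y^{(h-1)}\qquad(y^{(l)}\in Y).
\]
They lie in $[-g^h,g^h]^n$, and they are distinct. Indeed, a nonzero vector of $\Gamma^*$ has a coordinate of absolute value at least $1$. So if $l$ is the last place where two sequences differ, that place contributes at least $g^l$ to some coordinate of the difference. The earlier places contribute at most $2R(g^l-1)/(g-1)<g^l$.

Choose a nonzero $z\in Y$ and put $\nu:=\prod_i|z_i|$. Comparing covolumes, we see that $z\OO_K$ has index $\nu$ in $\Gamma^*$. Cut the $i$-th side of $[-g^h,g^h]^n$ into $\lceil R/|z_i|\rceil\le2R/|z_i|$ equal parts. This gives at most $(2R)^n/\nu$ boxes, whose $i$-th sides have length at most $2g^h|z_i|$.

Therefore at least $e^{\varepsilon hn}/(2R)^n>C_1^n$ of the sums lie in one box and in one class modulo $z\OO_K$. Subtract one of them from all of them, and divide by $z$. With $H:=2g^h$, we conclude that
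\[
S:=\{x\in\OO_K:\max_i|x_i|\le H\}\quad\text{has more than }C_1^n\text{ elements.}
\]

\medskip
\item[\textbf{Step 3:}] \emph{A large subfield of bounded root discriminant.} Let $V$ be the $\Q$-span of $S$, let $v$ be its dimension, and let $E:=\Q(S)$. Distinct elements of $S$ are at distance at least $1$ in the maximum norm. Comparing volumes in the real span of $S$ gives $\#S\le(2H+1)^v$. As $C_1>e$, we get
\[
[K:E]\le n/v\le D:=\log(2H+1).
\]

Let $V^j$ be the span of the products of $j$ elements of $S$. Since $1\in S$, the spaces $V^j$ increase strictly until they reach $E$. We use the linear form of Kneser's theorem, due to Hou, Leung and Xiang \cite{HLX}. It states that for nonzero $\Q$-subspaces $U,V$ of a number field,
\[
\dim UV\ge\dim U+\dim V-\dim T,
\]
where $UV$ is the span of the products and $T$ is the field $\{x:xUV\subset UV\}$.

If $\dim V^{j+1}-\dim V^j<v/2$ for some $j$, then $V^{j+1}$ and all later spaces are vector spaces over a field of degree greater than $v/2$. So all strict increases in dimension, with at most one exception, are at least $v/2$. Thus $V^j=E$ for $j:=\lfloor2D\rfloor+2$.

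Regard $\OO_E$ as a lattice in its span in $\R^n$. It contains $S$, so by Lemma \ref{slopes}(b) the first nonzero term $\Delta$ of its canonical filtration has slope less than $H$. Let $\Delta'$ be the last quotient of the filtration. As $a$ runs over the products of $j$ elements of $S$, the groups $a\Delta$ span $E$. So one of them has nonzero image in $\Delta'$. Multiplication by $a$ has norm at most $H^j$, and Lemma \ref{slopes}(c) shows that all slopes of $\OO_E$ are at most $H^{j+1}$. The covolume of $\OO_E$ is $[K:E]^{[E:\Q]/2}\sqrt{d_E}$. Hence
\[
\rd(E)\le H^{2j+2}.
\]

\medskip
\item[\textbf{Step 4:}] \emph{From the subfield to $K$.} Let now $E\ne K$ be any subfield with $[K:E]\le D$, and put $\rho:=\rd(E)$. We construct a strictly larger subfield whose root discriminant is bounded in terms of $F$ and $\rho$. As in \cite{KY2,KKL}, the idea is that representing a small integer outside $E$ produces another one of about the square root of its size.

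Choose $x\in\OO_K\setminus E$ for which $s:=(\frac1n\sum_ix_i^2)^{1/2}$ is least; note that $s\ge1$. For each embedding $\tau$ of $E$, let $h_\tau$ be the largest $|x_i|$ among the embeddings of $K$ extending $\tau$. Then $\sum_\tau h_\tau\le\sum_i|x_i|\le ns$.

The lattice $\rho^{-1}\OO_E\subset\R^{[E:\Q]}$ satisfies the hypothesis of Lemma \ref{poisson}. So there is $\gamma\in\OO_E$ with $h_\tau<\tau(\gamma)<h_\tau+C_2\rho$ for all $\tau$. The element $\alpha:=x+\gamma$ is totally positive, does not lie in $E$, and satisfies
\[
\sum_i\alpha_i\le\bigl((D+1)s+C_2\rho\bigr)n.
\]

Apply Lemma \ref{values}(a) to $\beta=m\alpha$, with all $w_i=1$. Since $\beta\notin E$, we have $M\not\subset E$. A lattice is generated by the vectors which define the facets of its Voronoi cell, and these have length at most $2\mu$. One of them lies outside $E$, so the choice of $x$ gives
\[
ns^2\le4\mu(M)^2\le8C_0^2m\bigl((D+1)s+C_2\rho\bigr)n.
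\]
Hence $s\le8C_0^2m(D+1+C_2\rho)$.

Let $P$ be the minimal polynomial of $x$ over $E$, of degree $d\le D$. The different of $E(x)/E$ divides $P'(x)$. Each conjugate of $P'(x)$ above $\tau$ has absolute value at most $(2h_\tau)^{d-1}$. The geometric mean of the $h_\tau$ is at most their arithmetic mean, which is at most $Ds$. Therefore
\[
\rd(E(x))\le\rho\,(2Ds)^{D}.
\]
\end{itemize}

\noindent
Start from the field of Step 3 and repeat Step 4. The index in $K$ is at least halved each time, so we reach $K$ after at most $\log_2D$ repetitions. Hence $\rd(K)$ is bounded.

\begin{rmk}
After Step 0 the hypothesis was used only through Lemma \ref{values}. So we have proved slightly more. If, for every totally positive $\alpha\in\OO_K$, the element $m\alpha$ is a value of some $\Z$-form over $\OO_K$, then $\rd(K)$ is bounded in terms of the positive integer $m$. The form may depend on $\alpha$.
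\end{rmk}

\section{Results}
We can now deduce the statements of the introduction.

\begin{itemize}
\item If $K/F$ is unramified, then $\dd=\OO_K$, and Theorem \ref{transfer} applies to every $K$-form. If $K/F$ is ramified, no $F$-form represents the form of Theorem \ref{obstruction}. This proves Theorem \ref{exact}.

\item Let $K/F$ be unramified, and take a universal $K$-form \cite{HKK}. An $F$-form representing it is universal over $K$. This is the first assertion of Theorem \ref{infinite}.

\item Let $F$ be real quadratic, with at least eight ramified primes. By genus theory its class group has $2$-rank at least $6$. By the theorem of Golod and Shafarevich (see \cite{Ro}), a real quadratic field has an infinite $2$-class field tower as soon as this rank is at least $2+2\sqrt3$. The layers of the tower are totally real and unramified over $F$, which completes the proof of Theorem \ref{infinite}. An example is
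\[
F=\Q\bigl(\sqrt{2\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19}\bigr).
\]
Integers with fewer than eight prime divisors have density zero. So almost every real quadratic field, in the ordering by discriminant, answers the question of Kala and Yatsyna.

\item Theorem \ref{bounded} was proved in Section \ref{proof}.
\end{itemize}

\begin{rmk}
The rank of the forms in Theorem \ref{infinite} grows with $[K:F]$, and we do not claim that a single form is universal over a whole tower. Also, by the discriminant bounds of Odlyzko and Poitou (see \cite{Od}), a field with an infinite unramified totally real extension has root discriminant greater than $60.8$. Our construction therefore gives no infinite family over base fields of small root discriminant, such as $\Q$.
\end{rmk}

\end{document}
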